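\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,url}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\rightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Derived functors of graded local cohomology modules]{Derived functors of graded local cohomology modules via a natural endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a standard graded polynomial ring in $n$ variables over a field of characteristic zero, with irrelevant ideal $\m$ and Weyl algebra $D$. Write $E$ for the graded injective hull of $R/\m$. For local cohomology modules $M,N$ of $R$ with homogeneous supports, Puthenpurakal and Singh proved that
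\begin{enumerate}
\item $\Tor^D_\nu(M^\sharp,N)$ vanishes outside degree $-n$, where $M^\sharp$ is the transpose of $M$;
\item $H^l_\m(\Tor^R_\nu(M,N))$ is a finite direct sum of copies of $E(n)$.
\end{enumerate}
We give a short proof of both results for all generalized Eulerian modules, with holonomicity needed only for finiteness. It rests on the fact that the Euler operator minus the degree is a natural $D$-linear endomorphism of every graded $D$-module. The same argument proves the corresponding result for $\Ext$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{s}\label{setup}
\textit{Setup:} Throughout, $K$ is a field of characteristic zero, $R=K[X_1,\ldots,X_n]$ and $\m=(X_1,\ldots,X_n)$. We write $D=R\langle\partial_1,\ldots,\partial_n\rangle$ for the Weyl algebra, graded by $\deg X_i=1$ and $\deg\partial_i=-1$. The graded injective hull of $R/\m$, with socle in degree zero, is denoted by $E$. Unless we say otherwise, a \emph{module} is a $\mathbb{Z}$-graded left $D$-module and a \emph{morphism} is a $D$-linear map of degree zero. The degree of a homogeneous element $z$ is $|z|$, and $M^\sharp$ is the right module obtained from $M$ by transposition, see \ref{left-right}.

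Let $\E=\sum_iX_i\partial_i$ be the Euler operator. A module is \emph{Eulerian} \cite{MZ} if each homogeneous element $z$ is killed by $\E-|z|$. It is \emph{generalized Eulerian} \cite{P} if each such $z$ is killed by some power of $\E-|z|$.
\end{s}

Let $I$ be a homogeneous ideal. Ma and Zhang \cite{MZ} showed that $H^i_I(R)$ is Eulerian, and deduced that it is a sum of copies of $E(n)$ whenever it is supported at $\m$. Puthenpurakal \cite{P} showed that its de Rham homology $\Tor^D_\nu(R^\sharp,H^i_I(R))$ lives in degree $-n$. Puthenpurakal and Singh \cite{PS} extended both facts to pairs of modules. The purpose of this note is to give a simpler proof of their theorems, in the following form.

\begin{theorem}[with hypotheses as in \ref{setup}]\label{first}
If $M$ and $N$ are generalized Eulerian, then $\Tor^D_\nu(M^\sharp,N)_j=0$ for all $\nu\geq0$ and all $j\neq-n$.
\end{theorem}

This is \cite[Theorem 7.1]{PS} without the assumption that $M$ and $N$ are holonomic.

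\begin{theorem}[with hypotheses as in \ref{setup}]\label{second}
Let $M$ and $N$ be generalized Eulerian, let $\nu\geq0$, and put $L=\Tor^R_\nu(M,N)$.
\begin{enumerate}[\rm (1)]
\item $L$ is generalized Eulerian. It is Eulerian if $M$ and $N$ are.
\item Each $H^l_\m(L)$ is a direct sum of copies of $E(n)$, finite in number if $M$ and $N$ are holonomic. The same holds for $L$ itself if it is supported at $\m$.
\end{enumerate}
\end{theorem}

The next result supplies the modules to which these theorems are applied.

\begin{theorem}[with hypotheses as in \ref{setup}]\label{third}
A graded Lyubeznik functor $\T$ preserves each of the three properties Eulerian, generalized Eulerian and holonomic. In particular $\T(R)$ is Eulerian and holonomic.
\end{theorem}

So in Theorems \ref{first} and \ref{second} one may take for $M$ and $N$ any two modules of the form $\T(R)$, for instance $H^i_I(R)$ and $H^j_J(R)$ with $I,J$ homogeneous. In that instance $L$ is supported in $V(I+J)$, hence at $\m$ if $\sqrt{I+J}=\m$. This recovers Theorems 1.2, 1.4, 1.7, 6.3, 6.5, 7.1 and 7.3 of \cite{PS}. For $\T(R)$, and for $\Tor^R$ of Eulerian modules, our conclusion is stronger: in \cite{PS} these are shown only to be generalized Eulerian.

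\begin{s}
\textit{The method, and its relation to earlier work.}
The proof in \cite{PS} passes to the Weyl algebra in $2n$ variables, uses Bj\"ork's description of the two $\Tor$ functors as Koszul homology of $M\otimes_KN$, and changes coordinates. It then removes the variables one at a time, by one induction for the $X_i$ and another, from \cite{P}, for the $\partial_i$. The sequel \cite{PRS} builds on these results, and treats $\Ext$ by adding Matlis duality and a spectral sequence. Reichelt, Walther and Zhang \cite[\S2.3]{RWZ} approach the de Rham case through $b$-functions for integration.

We need none of these steps, and the de Rham theorem of \cite{P} comes out as the case $M=R$ of Theorem \ref{first}. Instead we use that $\eps(z)=(\E-|z|)z$ is a $D$-linear endomorphism of \emph{every} module, free modules included. It therefore acts on $\Tor$ through each argument, and one line computes the sum of the two actions. Over $R$ the sum is $\eps$ again. Over $D$ it is multiplication by $-(n+j)$ in degree $j$.

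Both ingredients are classical. Eulerian modules are monodromic in the sense of Brylinski \cite{Br}, as is noted in \cite{RWZ}, and in that theory $\eps$ is, up to a scalar, the logarithm of the unipotent monodromy. The commutation rule that makes $\eps$ linear is used in \cite[\S2]{MZ} and \cite[\S3]{PRS} to test the Eulerian conditions on generators. Comparing the two actions of a natural endomorphism on a derived functor is the idea of Wigner's lemma \cite[Chapter I, \S4]{BW}; see Mili\v{c}i\'c \cite{Mi} for a treatment by centres of categories. Our contribution is to apply that idea to $\eps$.
\end{s}

Section two fixes conventions and lists the standard facts that we quote. Section three contains the two lemmas on $\eps$. Theorems \ref{third}, \ref{second} and \ref{first} are proved in sections four, five and six; the last of these can be read directly after section three. Section seven deals with $\Ext$.

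\section{Preliminaries}
Nothing in this section is new.

\begin{s}\label{lyu}
\textbf{Graded Lyubeznik functors:}
Let $\mathbf{f}$ and $\mathbf{g}$ be finite lists of homogeneous polynomials. Put $Y''=V(\mathbf{f})$, $Y'=V(\mathbf{f},\mathbf{g})$ and $Y=Y''\setminus Y'$. A \emph{graded Lyubeznik functor} is a finite composite of functors, each of which is a term, or the kernel, image or cokernel of an arrow, in a sequence
\[
\cdots\rt H^i_{Y'}(-)\rt H^i_{Y''}(-)\rt H^i_Y(-)\rt H^{i+1}_{Y'}(-)\rt\cdots.
\]
For a module $M$, this is the cohomology sequence of
\[
0\rt Q\rt \check{C}(\mathbf{f},\mathbf{g};M)\rt\check{C}(\mathbf{f};M)\rt0.
\]
Here $\check{C}$ is the augmented \v{C}ech complex, the relative complex $Q$ consists of the summands that involve a member of $\mathbf{g}$, and $H^i_Y(M)=H^{i+1}(Q)$. The grading and the $D$-action on cohomology are induced from those on the localizations $M_h$, where $\partial_i$ acts by the quotient rule. Thus each factor of a graded Lyubeznik functor sends $M$ to a subquotient of a finite direct sum of modules $M_h$ with $h$ homogeneous.
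\end{s}

\begin{s}\label{left-right}
\textbf{Left and right modules:}
Let $\tau$ be the anti-automorphism of $D$ that fixes $R$ and sends $\partial_i$ to $-\partial_i$. Then $M^\sharp$ is the graded vector space $M$ with the right action $x\cdot d=\tau(d)x$. Note that
\begin{equation}\label{tau}
\tau(\E)=-\sum_i\partial_iX_i=-(\E+n).
\end{equation}
\end{s}

\begin{s}\label{tor}
\textbf{The two Tor functors:}
Let $\F\rt M$ be a graded free resolution over $D$. It is also a free resolution over $R$, because $D$ is $R$-free. Moreover $\tau$ identifies $D^\sharp$ with the free right module $D$. So for both $B=R$ and $B=D$,
\[
\Tor^B_\nu(M^\sharp,N)=H_\nu(\F^\sharp\otimes_BN).
\]
When $B=R$ the symbol $\sharp$ has no effect and may be dropped. In that case the rule $\partial_i(x\otimes y)=\partial_ix\otimes y+x\otimes\partial_iy$ makes $\F\otimes_RN$ a complex of modules, and this defines the $D$-action on $\Tor^R_\nu(M,N)$.
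\end{s}

\begin{s}\label{facts}
\textbf{Standard facts:}
The following are not used in the proofs of Theorems \ref{first} and \ref{second}(1).
\begin{enumerate}[\rm (a)]
\item Holonomic modules have finite length. They include $R$, and they are closed under finite direct sums, subquotients, localization at a polynomial and $\Tor^R_\nu$. If $M$ and $N$ are holonomic, then $\Tor^D_\nu(M^\sharp,N)$ is finite dimensional. See \cite[Chapter 1, \S\S5--6]{Bj}.
\item A module supported at $\m$ is isomorphic to $\bigoplus_\lambda E(s_\lambda)$ for some integers $s_\lambda$, where $E\cong D/D\m$. This is the graded form \cite[Proposition 5.5]{MZ} of Kashiwara's lemma for a point, cf.\ \cite[Theorem 2.4(a)]{Ly}. It puts no restriction on the $s_\lambda$.
\end{enumerate}
\end{s}

\section{Generalized Eulerian modules and the endomorphism $\eps$}
For an arbitrary module $M$, define a $K$-linear map $\eps_M\colon M\rt M$ by
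\[
\eps_M(z)=(\E-|z|)z\qquad\text{for homogeneous }z.
\]
It preserves degrees. So $M$ is Eulerian exactly when $\eps_M=0$, and generalized Eulerian exactly when $\eps_M$ is \emph{locally nilpotent}, that is, every element is killed by a power of $\eps_M$.

\begin{lemma}\label{natural}
The map $\eps_M$ is $D$-linear, and $u\eps_M=\eps_Nu$ for every morphism $u\colon M\rt N$.
\end{lemma}
\begin{proof}
The identity $\E d-d\E=|d|d$ holds for $d=X_i$ and $d=\partial_i$. By the Leibniz rule it holds for all homogeneous $d\in D$. Hence
\[
\eps_M(dz)=(\E d-|d|d)z-|z|dz=d(\E-|z|)z=d\,\eps_M(z).
\]
The second assertion holds because $u$ commutes with $\E$ and preserves degrees.
\end{proof}

Let $\F$ and $B$ be as in \ref{tor}. By Lemma \ref{natural}, $\eps_\F$ is a $D$-linear chain map that lifts $\eps_M$. We therefore have a chain map
\[
\phi=\eps_\F\otimes1+1\otimes\eps_N\colon\ \F^\sharp\otimes_BN\rt\F^\sharp\otimes_BN.
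\]
For homogeneous $x\in\F$ and $y\in N$ it is given by
\begin{equation}\label{phi}
\phi(x\otimes y)=(\E x)\otimes y+x\otimes(\E y)-(|x|+|y|)\,x\otimes y.
\end{equation}

\begin{lemma}\label{nilpotent}
If $M$ and $N$ are generalized Eulerian, then $H_\nu(\phi)$ is locally nilpotent. If they are Eulerian, then $H_\nu(\phi)=0$.
\end{lemma}
\begin{proof}
As $\eps_\F$ lifts $\eps_M$, the map $H_\nu(\phi)$ is the sum of the commuting maps $\alpha=\Tor^B_\nu(\eps_M,1)$ and $\beta=\Tor^B_\nu(1,\eps_N)$. Both are zero in the Eulerian case.

In the generalized Eulerian case, $M$ is the increasing union of the submodules $\ker\eps_M^a$. Since $\Tor$ commutes with direct limits, any class $t$ comes from $\Tor^B_\nu((\ker\eps_M^a)^\sharp,N)$ for some $a$, and then $\alpha^at=0$. In the same way $\beta^bt=0$ for some $b$. Hence $(\alpha+\beta)^{a+b}t=0$.
\end{proof}

\begin{remark}
The map $\eps_\F$ itself is far from nilpotent: on $D$, the map $\eps$ is right multiplication by $\E$, which is injective. This does no harm, because the map induced on $\Tor$ depends only on $\eps_M$ and not on its lift.
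\end{remark}

\section{Proof of Theorem \ref{third}}
Here only Lemma \ref{natural} is needed.

\begin{proof}[Proof of Theorem \ref{third}]
Let $h\in R$ be homogeneous. The map $\eps$ is $R$-linear and commutes with $M\rt M_h$, so
\[
\eps_{M_h}(z/h^k)=\eps_M(z)/h^k.
\]
Thus if $\eps_M$ is zero, or locally nilpotent, so is $\eps_{M_h}$. Both conditions also pass to direct sums and subquotients, and so by \ref{lyu} they pass from $M$ to $\T(M)$. By \ref{facts}(a) the same is true of holonomicity. Finally $R$ is holonomic, and it is Eulerian by Euler's formula.
\end{proof}

\section{Proof of Theorem \ref{second}}
We apply Lemma \ref{nilpotent} with $B=R$.

\begin{proof}[Proof of Theorem \ref{second}]
(1) In $\F\otimes_RN$ we have $\E(x\otimes y)=(\E x)\otimes y+x\otimes(\E y)$, since $X_i$ passes through the tensor sign. So \eqref{phi} says that $\phi=\eps_{\F\otimes_RN}$. Hence $\eps_L=H_\nu(\phi)$, and Lemma \ref{nilpotent} gives both assertions.

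(2) By (1) and Theorem \ref{third}, $V=H^l_\m(L)$ is generalized Eulerian. Let $z\in V$ be non-zero and homogeneous with $\m z=0$. Then $(\E+n)z=\sum_i\partial_iX_iz=0$, so $\eps_V(z)=-(n+|z|)z$. Local nilpotence forces $|z|=-n$. The socle of $E(s)$ lies in degree $-s$, so every summand in the decomposition \ref{facts}(b) of $V$ is $E(n)$.

If $M$ and $N$ are holonomic, then so is $V$, by \ref{facts}(a) and Theorem \ref{third}. It then has finite length and the sum is finite. If $L$ is supported at $\m$, then $L=H^0_\m(L)$.
\end{proof}

\section{Proof of Theorem \ref{first}}
We apply Lemma \ref{nilpotent} with $B=D$.

\begin{proof}[Proof of Theorem \ref{first}]
In $\F^\sharp\otimes_DN$, equation \eqref{tau} gives
\[
x\otimes(\E y)=(\tau(\E)x)\otimes y=-(\E x)\otimes y-n\,x\otimes y.
\]
So \eqref{phi} says that $\phi$ is multiplication by $-(n+j)$ in degree $j$. By Lemma \ref{nilpotent}, this scalar acts locally nilpotently on $\Tor^D_\nu(M^\sharp,N)_j$. For $j\neq-n$ it is a unit of $K$, and so that vector space is zero.
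\end{proof}

\section{The conjecture on Ext}
Conjecture 1.5 of \cite{PS} asserts that $\Ext^\nu_D(H^i_I(R),H^j_J(R))$ lives in degree zero. Puthenpurakal, Roy and Singh \cite[\S5]{PRS} proved it, for all pairs of holonomic generalized Eulerian modules. It also follows from Lemma \ref{natural}.

\begin{theorem}[with hypotheses as in \ref{setup}]
Let $M$ and $N$ be generalized Eulerian, with $M$ finitely generated over $D$. Then $\Ext^\nu_D(M,N)_j=0$ for all $\nu\geq0$ and all $j\neq0$.
\end{theorem}
\begin{proof}
As $D$ is Noetherian, we may choose $\F$ with finitely generated terms. Then $\Hom_D(\F,N)$ is a complex of graded vector spaces. It carries the commuting chain maps $\alpha(g)=g\eps_\F$ and $\beta(g)=\eps_Ng$. If $g$ has degree $j$ and $x\in\F$ is homogeneous, then
\[
(\alpha-\beta)(g)(x)=(\E-|x|)g(x)-(\E-|x|-j)g(x)=j\,g(x).
\]
The $D$-linear map $\eps_M$ is nilpotent, since a power of it kills a finite set of generators. So $\alpha$, which induces $\Ext^\nu_D(\eps_M,1)$, is nilpotent on cohomology. Similarly $\beta$ is locally nilpotent, since each $g$ has finitely generated image. Thus multiplication by $j$ is locally nilpotent on $\Ext^\nu_D(M,N)_j$, and this space vanishes for $j\neq0$.
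\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj}
J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, Amsterdam, 1979.

\bibitem{BW}
A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second ed., Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Br}
J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{Ly}
G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem{MZ}
L. Ma and W. Zhang, \emph{Eulerian graded $D$-modules}, Math. Res. Lett. \textbf{21} (2014), 149--167; arXiv:1210.8402.

\bibitem{Mi}
D. Mili\v{c}i\'c, \emph{Variations on a Casselman--Osborne theme}, \url{https://www2.math.utah.edu/~milicic/Eprints/cass_osborne.pdf}.

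\bibitem{P}
T. J. Puthenpurakal, \emph{De Rham cohomology of local cohomology modules: the graded case}, Nagoya Math. J. \textbf{217} (2015), 1--21; arXiv:1307.2396.

\bibitem{PRS}
T. J. Puthenpurakal, S. Roy and J. Singh, \emph{On derived functors of graded local cohomology modules---II}, Illinois J. Math. \textbf{64} (2020), 595--612; arXiv:1906.00370.

\bibitem{PS}
T. J. Puthenpurakal and J. Singh, \emph{On derived functors of graded local cohomology modules}, Math. Proc. Cambridge Philos. Soc. \textbf{167}, no.~3, 549--565; arXiv:1612.02968. Theorem numbers refer to the arXiv version.

\bibitem{RWZ}
T. Reichelt, U. Walther and W. Zhang, \emph{On Lyubeznik type invariants}, arXiv:2106.04457.

\end{thebibliography}

\end{document}
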